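\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks[2]

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\clsp}{\overline{\operatorname{sp}}}
\newcommand{\rt}{\operatorname{rt}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Mansfield's theorem]{A short proof of Mansfield's
imprimitivity theorem for closed subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\delta$ be a nondegenerate reduced coaction of a locally compact group $G$
on a $C^*$-algebra $B$. We show that Mansfield's dense subalgebra of
$B\times_\delta G$ consists precisely of the compactly supported elements, and
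is therefore a directed union of $C^*$-algebras. This leads to a short and
elementary proof of the theorem of an Huef and Raeburn which extends Mansfield
imprimitivity to all closed subgroups of~$G$.
\end{abstract}

\maketitle

\section{Introduction}

An imprimitivity theorem describes the induced representations of a crossed
product by means of a Morita equivalence. For a coaction $\delta$ of a locally
compact group $G$ on a $C^*$-algebra $B$, the basic theorem of this kind is due
to Mansfield \cite{man}. He built a dense $*$-subalgebra $\D$ of
$B\times_\delta G$ and, for each closed amenable normal subgroup $N$, completed
it to an imprimitivity bimodule between
$(B\times_\delta G)\times_{\hat\delta}N$ and $B\times_{\delta|}(G/N)$.

The restrictions on the subgroup were removed in stages. Kaliszewski and Quigg
treated nonamenable normal subgroups \cite{KQ}. Echterhoff, Kaliszewski and
Raeburn defined a crossed product $B\times_{\delta,r}(G/H)$ for every closed
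subgroup $H$, and showed indirectly that it is Morita equivalent to
$(B\times_\delta G)\times_{\hat\delta,r}H$ \cite{EKR}. Then an Huef and Raeburn
proved that the dual action of $H$ is proper and saturated, in the sense of
Rieffel \cite{rie-pr}, with respect to $\D$ itself, and that
$B\times_{\delta,r}(G/H)$ is its generalised fixed-point algebra
\cite[Theorem~3.1]{hr}. Their argument rests on Mansfield's approximate
commutation relations and the resulting theory of his algebras $\D$ and $\D_H$
\cite[Lemmas~9 and~11]{man}, on the averaging theory of Olesen, Pedersen and
Quigg \cite{OP,quigg,QR}, and on a saturation lemma from \cite{hrw}.

Subsequent treatments \cite{KQR,hkrw,BE} are organised around Rieffel's algebra
$A_0=C_c(G)(B\times_\delta G)C_c(G)$. They obtain a Morita equivalence from
general results on actions which admit an equivariant map from a proper
commutative system, and then identify the fixed-point algebra. To reach a
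statement about $\D$ along this route one must in addition know that $\D$ is a
$*$-algebra, and compare the two constructions. Such comparisons have taken the
form of inclusions and density theorems: see \cite[Lemma~3.2 and
Remark~3.4]{hr} and \cite{BE}.

Here we show that there is nothing to compare: $\D$ is \emph{equal} to $A_0$
(Proposition~\ref{key}). We have not found this in the literature. The proof
takes a few lines, and uses a single Schur multiplier in place of Mansfield's
commutation relations. It exhibits $\D$ as a directed union of $C^*$-algebras,
and the theorem of an Huef and Raeburn then follows from the Cauchy--Schwarz
inequality and the Stone--Weierstrass theorem. We use no result from \cite{man}
or \cite{hr}, no averaging theory, and no general criterion for properness or
saturation.

Section~\ref{prelim} recalls the definitions, and Section~\ref{main} contains
the theorem and its proof. As in \cite{hr}, the existence of the bimodule is
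there a formal consequence of \cite[Corollary~1.7]{rie-pr}; in
Section~\ref{bimodule} we write the bimodule down as a space of operators, so
that this citation too can be avoided.

\section{Preliminaries}\label{prelim}

Let $G$ be a locally compact group, with left- and right-regular
representations $\lambda$ and $\rho$. Haar measures are left invariant, tensor
products are minimal, and $\rt_s(f)(t)=f(ts)$. The Fourier algebra $A(G)$
consists of the functions $u(s)=(\lambda_s\xi\mid\eta)$ for
$\xi,\eta\in L^2(G)$, and we also view such a $u$ as the functional
$\omega_{\xi,\eta}:z\mapsto(z\xi\mid\eta)$ on $C_r^*(G)$. It is a dense
subalgebra of $C_0(G)$, and $A_c(G):=A(G)\cap C_c(G)$ is dense in $A(G)$ for
the norm of $C_r^*(G)^*$ \cite{eymard}. For every compact $C\subset G$ some
$u\in A_c(G)$ is identically $1$ on $C$: take
$u(s)=|V|^{-1}(\lambda_s\chi_V\mid\chi_{CV})$, where $V$ is a compact
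neighbourhood of the identity.

Our coactions are those of \cite{lprs} and \cite{hr}. A \emph{reduced coaction}
is an injective nondegenerate homomorphism
$\delta:B\to M(B\otimes C_r^*(G))$ which satisfies
$\delta(B)(1\otimes C_r^*(G))\subset B\otimes C_r^*(G)$ and the coaction
identity $(\delta\otimes\iota)\circ\delta=(\iota\otimes\delta_G)\circ\delta$,
where $\delta_G(\lambda_s)=\lambda_s\otimes\lambda_s$. For $u\in A(G)$ the
slice $\delta_u:=(\iota\otimes u)\circ\delta$ maps $B$ into $B$, and slicing
the coaction identity gives $\delta_v\circ\delta_u=\delta_{vu}$. We call
$\delta$ \emph{nondegenerate} if the elements $\delta_u(b)$ span a dense
subspace of $B$; those with $u\in A_c(G)$ then suffice.

Fix a faithful nondegenerate representation $\pi$ of $B$ on $\HH_\pi$, and let
$j:=(\pi\otimes\iota)\circ\delta$, which is a nondegenerate representation of
$B$ on $\HH:=\HH_\pi\otimes L^2(G)=L^2(G,\HH_\pi)$. We identify each bounded
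Borel function on $G$ with the corresponding multiplication operator on $\HH$.
The \emph{crossed product} is
\[
A:=B\times_\delta G=\clsp\{j(b)f:b\in B,\ f\in C_0(G)\}.
\]
Define a unitary $W$ on $\HH\otimes L^2(G)=L^2(G\times G,\HH_\pi)$ by
$(W\zeta)(s,t)=\zeta(s,s^{-1}t)$. It commutes with $f\otimes1$ for every
multiplication operator $f$, and $(\iota\otimes\omega_{\xi,\eta})(W)$ is
multiplication by $s\mapsto(\lambda_s\xi\mid\eta)$. Since $\Ad W$ takes
$1\otimes\lambda_s\otimes1$ to $1\otimes\lambda_s\otimes\lambda_s$, the
coaction identity gives
\begin{equation}\label{cov}
W(j(b)\otimes1)W^*=(j\otimes\iota)(\delta(b)).
\end{equation}

It is a basic fact that $A$ is a $C^*$-algebra \cite{lprs}, and we recall the
usual reason. For $u=\omega_{\xi,\eta}$ and $z\in C_r^*(G)$ put
$u_z(s)=(z\lambda_s\xi\mid\eta)$. By \eqref{cov},
\[
u_z\,j(b)=(\iota\otimes\omega_{\xi,\eta})
\big((j\otimes\iota)((1\otimes z)\delta(b))\,W\big).
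\]
Here $(1\otimes z)\delta(b)$ lies in $B\otimes C_r^*(G)$, and replacing it by
an elementary tensor $c\otimes z'$ turns the right-hand side into
$j(c)u_{z'}$. So $u_zj(b)\in A$. The $u_z$ are dense in $C_0(G)$, so
$C_0(G)j(B)\subset A$, and $A$ is closed under products and adjoints.

Since $A$ acts nondegenerately, we can identify $M(A)$ with the idealiser of
$A$ in $B(\HH)$. The automorphisms $\alpha_s:=\Ad(1\otimes\rho_s)$ of $B(\HH)$
fix each $j(b)$ and take $f$ to $\rt_s(f)$. They restrict to a continuous
action of $G$ on $A$, which is the \emph{dual action} $\hat\delta$.

Let $H$ be a closed subgroup of $G$, and write $\Delta$ for the modular
function of $H$. We regard functions on $G/H$ as functions on $G$, and then
$B\times_{\delta,r}(G/H)$ is by definition the $C^*$-algebra generated by
$\{j(b)h:b\in B,\ h\in C_0(G/H)\}$ \cite{EKR}. The formula
$\Phi(f)(tH)=\int_Hf(ts)\,ds$ defines a map $\Phi$ of $C_c(G)$ onto $C_c(G/H)$
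\cite[\S2.6]{folland}.

Finally, let $u\in A_c(G)$ and let $E\subset G$ be compact. An operator $x$ on
$\HH$ is said to be $(u,E)$ if there is a sequence of finite sums
\begin{equation}\label{uE}
x_i=\sum_k j(\delta_u(b_{ik}))f_{ik},\qquad
b_{ik}\in B,\quad f_{ik}\in C_c(G),\quad\supp f_{ik}\subset E,
\end{equation}
with $\|x_i-x\|\to0$. Mansfield's $\D$ is the set of all operators obtained in
this way as $u$ and $E$ vary \cite[\S3]{man}. We assume nothing about $\D$
beyond this definition.

\section{The main theorem}\label{main}

\begin{thm}[an Huef and Raeburn]\label{mainthm}
Let $G$ be a locally compact group, $H$ a closed subgroup, and $\delta$ a
nondegenerate reduced coaction of $G$ on a $C^*$-algebra $B$. Then $\D$ is a
dense invariant $*$-subalgebra of $B\times_\delta G$, with respect to which
$\hat\delta|_H$ is proper and saturated and has generalised fixed-point algebra
$B\times_{\delta,r}(G/H)$. Consequently a completion of $\D$ is an
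imprimitivity bimodule between $(B\times_\delta G)\times_{\hat\delta,r}H$ and
$B\times_{\delta,r}(G/H)$.
\end{thm}

This is \cite[Theorem~3.1]{hr}; it had earlier been proved for amenable normal
$H$ in \cite{man}, and for discrete $G$ in \cite{dpr}. The difficulty with $\D$
is that its definition is one-sided and involves limits, so that it is not even
clear that $\D$ is closed under adjoints or products. We therefore look for an
intrinsic description. For compact $K\subset G$, set
\[
A_K:=\{x\in A:x=\chi_K\,x\,\chi_K\}.
\]
These are $C^*$-subalgebras of $A$, they increase with $K$, they are stable
under multiplication by $C_0(G)$, and $\alpha_s(A_K)=A_{Ks^{-1}}$. If
$x\in A_K$, then $x=fxf$ for any $f\in C_c(G)$ which is $1$ on $K$; conversely,
$fag\in A_{\supp f\,\cup\,\supp g}$ for $a\in A$ and $f,g\in C_c(G)$. Thus
$\bigcup_KA_K$ is Rieffel's algebra $A_0:=C_c(G)AC_c(G)$. It is an invariant
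$*$-subalgebra of $A$, and it is dense because an approximate identity for
$C_0(G)$ is also one for $A$ (on the right by definition, and on the left by
taking adjoints).

To see why $\D$ should equal $A_0$, suppose for a moment that $G$ is discrete,
and view operators on $\HH$ as matrices indexed by $G$. Multiplying the $(s,t)$
entry by $u(st^{-1})$ is a bounded operation which turns $j(b)f$ into
$j(\delta_u(b))f$, and which does nothing to $A_K$ if $u=1$ on $KK^{-1}$. It
therefore converts any approximation of $x\in A_K$ by sums of generators into
one involving a single $\delta_u$. For general $G$, the next lemma is all we
need to know about matrix entries.

\begin{lemma}\label{local}
Let $K$ and $L$ be Borel subsets of $G$, and suppose that $u\in A(G)$ takes the
constant value $c$ on $LK^{-1}$. Then
$\chi_L\,j(\delta_u(b))\,\chi_K=c\,\chi_L\,j(b)\,\chi_K$ for all $b\in B$.
\end{lemma}

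\begin{proof}
Let $\xi,\eta\in L^2(G)$, and define $v\in A(G)$ by
$v(s)=(\lambda_s(\chi_K\xi)\mid\chi_L\eta)$. For $a\in B$ and
$h,h'\in\HH_\pi$ we have
\[
\big(\chi_Lj(a)\chi_K(h\otimes\xi)\mid h'\otimes\eta\big)
=\big(\pi(\delta_v(a))h\mid h'\big).
\]
Since $v$ vanishes off $LK^{-1}$, we have $vu=cv$, and hence
$\delta_v(\delta_u(b))=c\,\delta_v(b)$. So the right-hand side is zero when
$a=\delta_u(b)-cb$.
\end{proof}

The map $S$ in the next proof is the usual Herz--Schur multiplier of $u$ (see,
for example, \cite{dch}); such multipliers are also a standard means of cutting
operators down to finite propagation in the theory of Roe algebras.

\begin{prop}\label{key}
Every operator which is $(u,E)$ belongs to $A_K$ for $K=E\cup(\supp u)E$, and
every $A_K$ is contained in $\D$. Thus $\D=\bigcup_KA_K=A_0$.
\end{prop}

\begin{proof}
Let $K=E\cup(\supp u)E$ and $L=G\setminus K$. Then $u=0$ on $LE^{-1}$, so
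$\chi_Lj(\delta_u(b))\chi_E=0$ by Lemma~\ref{local}. Hence the sums \eqref{uE}
lie in $A_K$, and so do their limits.

Now let $K$ be any compact set. Choose $u=\omega_{\xi,\eta}\in A_c(G)$ with
$u=1$ on $KK^{-1}$, and define a bounded linear map $S$ on $B(\HH)$ by
\[
S(T)=(\iota\otimes\omega_{\xi,\eta})\big(W(T\otimes1)W^*\big).
\]
For multiplication operators $f,g$ we have $S(fTg)=fS(T)g$, because $W$
commutes with $f\otimes1$ and $g\otimes1$. So \eqref{cov} gives
$S(j(b)f)=j(\delta_u(b))f$. By Lemma~\ref{local}, the identity
\[
S(\chi_Ka\chi_K)=\chi_KS(a)\chi_K=\chi_Ka\chi_K
\]
holds for $a=j(b)f$, and hence for all $a\in A$. Thus $S$ fixes every
$x\in A_K$. Write $x=\lim_i\sum_kj(b_{ik})f_{ik}$ with $f_{ik}\in C_0(G)$, and
take $g\in C_c(G)$ with $g=1$ on $K$. Then
\[
x=S(x)g=\lim_i\sum_kj(\delta_u(b_{ik}))f_{ik}g,
\]
so $x$ is $(u,\supp g)$.
\end{proof}

In particular, $\D$ is a dense invariant $*$-subalgebra of $A$. According to
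\cite[Definition~1.2]{rie-pr}, the action of $H$ is \emph{proper} with respect
to $\D$ if for all $x,y\in\D$:
\begin{enumerate}
\item[(P1)] the functions $s\mapsto x\alpha_s(y^*)$ and
$[x,y]:s\mapsto\Delta(s)^{-1/2}x\alpha_s(y^*)$ belong to $L^1(H,A)$;
\item[(P2)] there is an $H$-invariant element $\langle x,y\rangle$ of $M(A)$
which multiplies $\D$ into $\D$ on both sides and satisfies
$z\langle x,y\rangle=\int_Hz\alpha_s(x^*y)\,ds$ for all $z\in\D$.
\end{enumerate}
The \emph{generalised fixed-point algebra} is the closed span of the
$\langle x,y\rangle$, and the action is \emph{saturated} if the $[x,y]$ span a
dense subspace of $A\times_{\alpha,r}H$. For a saturated proper action,
\cite[Corollary~1.7]{rie-pr} says that $\D$, with the inner products
$[\,\cdot\,,\cdot\,]$ and $\langle\,\cdot\,,\cdot\,\rangle$, completes to an
imprimitivity bimodule between $A\times_{\alpha,r}H$ and the generalised
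fixed-point algebra.

As in \cite{hr}, we obtain $\langle x,y\rangle$ by averaging $x^*y$ over $H$.
The properties of the average are known in much greater generality
\cite{quigg,rie-pr2,KQR}, and \eqref{formula} appears in \cite[Lemma~3.3]{hr},
but on the algebras $A_K$ they can be checked by hand.

\begin{lemma}\label{average}
There is a linear $*$-preserving map $\Psi:\D\to B(\HH)$ such that
\[
(\Psi(x)\xi\mid\eta)=\int_H(\alpha_s(x)\xi\mid\eta)\,ds
\quad\text{for }\xi,\eta\in\HH.
\]
It is bounded on each $A_K$, its values are $H$-invariant, and
\begin{equation}\label{formula}
\Psi\big(j(\delta_u(b))f\big)=j(\delta_u(b))\Phi(f)
\quad\text{for }u\in A_c(G),\ b\in B,\ f\in C_c(G).
\end{equation}
\end{lemma}

\begin{proof}
Given $K$, take a real-valued $g\in C_c(G)$ with $g=1$ on $K$, and put
$c=\|\Phi(g^2)\|_\infty$. By Tonelli's theorem,
\[
\int_H\|\rt_s(g)\xi\|^2\,ds=\int_G\Phi(g^2)(tH)\|\xi(t)\|^2\,dt\le c\|\xi\|^2.
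\]
For $x\in A_K$ we have $\alpha_s(x)=\rt_s(g)\alpha_s(x)\rt_s(g)$, so the
Cauchy--Schwarz inequality gives
\[
\int_H|(\alpha_s(x)\xi\mid\eta)|\,ds
\le\|x\|\int_H\|\rt_s(g)\xi\|\,\|\rt_s(g)\eta\|\,ds
\le c\|x\|\,\|\xi\|\,\|\eta\|.
\]
Thus $\Psi(x)$ exists and has norm at most $c\|x\|$. Plainly $\Psi$ is linear
and $*$-preserving, and $\Psi(x)$ is $H$-invariant because Haar measure is left
invariant. Since $\alpha_s(j(\delta_u(b))f)=j(\delta_u(b))\rt_s(f)$, Fubini's
theorem gives \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
\emph{Properness.} Let $z,w\in\D$, and choose $K$ with $z,w\in A_K$. The
continuous function
\[
s\mapsto z\alpha_s(w)=z\,\chi_K\chi_{Ks^{-1}}\,\alpha_s(w)
\]
on $H$ vanishes off the compact set $H\cap K^{-1}K$, and this gives (P1). Its
values lie in the $C^*$-algebra $A_{KK^{-1}K}$, and hence so does its integral.
Comparing matrix coefficients, we obtain
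\begin{equation}\label{mult}
z\Psi(w)=\int_Hz\alpha_s(w)\,ds\in\D.
\end{equation}
Taking adjoints shows that $\Psi(\D)\D\subset\D$ too. Since $\D$ is dense in
$A$, we have $\Psi(\D)\subset M(A)$, and $\langle x,y\rangle:=\Psi(x^*y)$
satisfies (P2).

\smallskip
\emph{The fixed-point algebra.} Each $C^*$-algebra $A_K$ is spanned by its
elements $x^*x$, so the generalised fixed-point algebra is
$\overline{\Psi(\D)}$. This is a $C^*$-algebra, because \eqref{mult} and the
invariance of $\Psi(w)$ give $\Psi(z)\Psi(w)=\Psi(z\Psi(w))$. So it is enough
to prove that
\begin{equation}\label{fix}
\overline{\Psi(\D)}=\clsp\{j(b)h:b\in B,\ h\in C_0(G/H)\}.
\end{equation}
If $x$ is the limit of the sums $x_i$ in \eqref{uE}, then by
Proposition~\ref{key} these sums and $x$ lie in a single $A_K$. So
Lemma~\ref{average} gives
\[
\Psi(x)=\lim_i\Psi(x_i)=\lim_i\sum_kj(\delta_u(b_{ik}))\Phi(f_{ik}),
\]
which belongs to the right-hand side of \eqref{fix}. Conversely, the elements
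\eqref{formula} of $\Psi(\D)$ span a dense subspace of the right-hand side,
because $\delta$ is nondegenerate and $\Phi(C_c(G))=C_c(G/H)$.

\smallskip
\emph{Saturation.} Let $I$ be the closed span of the functions $[x,y]$ in
$L^1(H,A)$; it suffices to show that $I=L^1(H,A)$. Fix $x,y\in A_K$. For
$F\in C_0(G\times G)$ and $s\in H$, define $F_s\in C_0(G)$ by $F_s(t)=F(t,ts)$,
and put
\[
R(F)(s)=\Delta(s)^{-1/2}\,x\,F_s\,\alpha_s(y^*).
\]
The function $R(F)$ is continuous, and it vanishes off $H\cap K^{-1}K$ because
$F_s$ commutes with $\chi_K$. So $R$ is a bounded linear map of
$C_0(G\times G)$ into $L^1(H,A)$. For $f,g\in C_0(G)$ we have
$R(f\otimes g)=[xf,y\bar g]\in I$, and hence by the Stone--Weierstrass theorem
$R(F)\in I$ for every $F$.

Given $\varphi\in C_c(H)$, extend $\Delta^{1/2}\varphi$ to a function
$\psi\in C_c(G)$ by Tietze's theorem, take $g\in C_c(G)$ with $g=1$ on $K$, and
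define $F\in C_c(G\times G)$ by $F(t,r)=g(t)\psi(t^{-1}r)$. Then
$F_s=\psi(s)g$, so $I$ contains
\[
R(F):s\mapsto\varphi(s)\,x\,\alpha_s(y^*).
\]
This holds for all $x,y\in\D$, and so by continuity $I$ contains these
functions for all $x,y\in A$. As $y$ runs through an approximate identity for
$A$, we have $x\alpha_s(y^*)=\alpha_s(\alpha_s^{-1}(x)y^*)\to x$ uniformly for
$s$ in the compact set $\supp\varphi$. Thus $I$ contains every function
$s\mapsto\varphi(s)x$, and these span a dense subspace of $L^1(H,A)$.

\smallskip
The assertion about the bimodule is now given by \cite[Corollary~1.7]{rie-pr},
or alternatively by Proposition~\ref{concrete} below.
\end{proof}

\begin{remark}
Passing $\Psi$ through the limit of \eqref{uE} is the idea of an Huef and
Raeburn. In \cite{hr} it shows that $\langle x,y\rangle$ lies in Mansfield's
algebra $\D_H$, and \cite[Lemma~11]{man} is then needed to see that $\D_H$
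multiplies $\D$. Here \eqref{mult} holds simply because $A_{KK^{-1}K}$ is
closed, and $\D_H$ plays no part. Likewise, Mansfield's result that the
right-hand side of \eqref{fix} is a $C^*$-algebra is a by-product of the proof.
Properness and saturation with respect to $A_0$ are special cases of
\cite[Theorem~5.7]{rie-pr2} and \cite[Lemma~C.1]{hrw}, and the use of the map
$(t,s)\mapsto(t,ts)$ in the last step is familiar from the theory of principal
actions \cite{ellwood}.
\end{remark}

\section{The bimodule}\label{bimodule}

We finish by realising the bimodule concretely, using operators which are
standard in the theory of square-integrable actions \cite{rie-pr2,exel,meyer}.
Recall that $A\times_{\alpha,r}H$ is the closure of the image of $L^1(H,A)$ in
the regular representation on $L^2(H,\HH)$, which is given by
\[
(\Lambda(\phi)\zeta)(r)=\int_H\alpha_r^{-1}(\phi(s))\,\zeta(s^{-1}r)\,ds.
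\]

\begin{prop}\label{concrete}
For $x\in\D$, the formula $(V_x\xi)(r)=\Delta(r)^{-1/2}\alpha_r^{-1}(x)\xi$
defines a bounded operator $V_x:\HH\to L^2(H,\HH)$, and for $x,y,z\in\D$ we
have
\[
V_x^*V_y=\langle x,y\rangle,\qquad
V_xV_y^*=\Lambda([x,y]),\qquad
V_xV_y^*V_z=V_{x\langle y,z\rangle}.
\]
The norm closure $X$ of $\{V_x:x\in\D\}$ is the completion of $\D$ in the norm
$\|\langle x,x\rangle\|^{1/2}$, and is an
$(A\times_{\alpha,r}H)$--$(B\times_{\delta,r}(G/H))$ imprimitivity bimodule.
\end{prop}

\begin{proof}
The substitution $r\mapsto r^{-1}$ gives
\[
\int_H\big((V_y\xi)(r)\mid(V_x\eta)(r)\big)\,dr
=\int_H(\alpha_r(x^*y)\xi\mid\eta)\,dr=(\Psi(x^*y)\xi\mid\eta).
\]
Taking $x=y$ and $\xi=\eta$ shows that $V_x$ is bounded with
$\|V_x\|^2=\|\langle x,x\rangle\|$, and the general case gives the first
identity. The third follows from the first and the invariance of
$\langle y,z\rangle$. For $\zeta\in C_c(H,\HH)$, the substitution $p=s^{-1}r$,
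for which $dp=\Delta(s^{-1}r)\,ds$, gives
\begin{align*}
(V_xV_y^*\zeta)(r)
&=\Delta(r)^{-1/2}\alpha_r^{-1}(x)
  \int_H\Delta(p)^{-1/2}\alpha_p^{-1}(y^*)\zeta(p)\,dp\\
&=\int_H\alpha_r^{-1}\big(\Delta(s)^{-1/2}x\alpha_s(y^*)\big)
  \zeta(s^{-1}r)\,ds,
\end{align*}
which is the second identity.

By the third identity, $X$ is a closed space of operators with
$XX^*X\subset X$. Under operator multiplication it is therefore a
$\clsp\,XX^*$--$\clsp\,X^*X$ imprimitivity bimodule. The first of these
algebras is $A\times_{\alpha,r}H$ by saturation, and the second is
$B\times_{\delta,r}(G/H)$ by \eqref{fix}.
\end{proof}

\end{document}
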